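\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,hyperref}

\newcommand{\SL}{\mathbin{/}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\MALC}{\mathbf{MALC}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\ACTomega}{\ACT_\omega}
\newcommand{\ACTvee}{\ACT^\vee}
\newcommand{\ACTwedge}{\ACT^\wedge}
\newcommand{\REL}{\mathbf{REL}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\fail}{{\dagger}}
\newcommand{\pmeet}{\mathop{\sqcap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title{A Short Proof that Action Logic is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
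\maketitle

\begin{abstract}
Kuznetsov proved that every logic between action logic and infinitary
action logic is undecidable, and $\Sigma_1^0$-complete if it is recursively
enumerable. We give a short proof of this theorem. A configuration of a
counter machine is encoded as a meet of words, one for the state and one for
each counter, so that a step of the machine becomes a single inequality. A
finite invariant gives the derivation, and binary relations on configurations
give the countermodel. No context-free grammars or cut elimination are needed.
The same argument covers the fragments with only one lattice connective and
the extension with distributivity.
\end{abstract}

\section{Introduction}

\subsection{Action Lattices and Their Logics}

Pratt~\cite{Pratt} enriched Kleene algebras with residuals, and
Kozen~\cite{Kozen} enriched them further with meet. The resulting structures
are as follows.

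\begin{df}\label{Df:AL}
An \emph{action lattice} is a lattice $(\preceq,\vee,\wedge)$ with a least
element $\Z$, carrying a monoid structure $(\cdot,\One)$ and operations
$\BS$, $\SL$, ${}^*$ such that
\[
 x\cdot y\preceq z \iff y\preceq x\BS z \iff x\preceq z\SL y,
\]
and $x^*$ is the least $y$ with $\One\preceq y$ and $x\cdot y\preceq y$. It is
\emph{*-continuous} if $x^*=\sup_n x^n$ for all $x$.
\end{df}

\emph{Action logic}, $\ACT$, consists of the inequalities valid in all action
lattices. \emph{Infinitary action logic}, $\ACTomega$, consists of those valid
in the *-continuous ones. The latter is $\Pi_1^0$-complete, by results of
Buszkowski~\cite{Busz} and Palka~\cite{Palka}. The former is recursively
enumerable (r.e.), and Kozen~\cite{Kozen} asked whether it is decidable.
Kuznetsov~\cite{KuzLICS,Kuz} showed that it is not. In the statement of his
result, a \emph{logic} is an arbitrary set of sequents, the superscript
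$\wedge$ or $\vee$ marks the fragment which keeps only that lattice connective,
and $\mathbf{D}$ marks the addition of the distributivity axiom for $\vee$
and $\wedge$.

\begin{theorem}[S.~Kuznetsov~\cite{Kuz}]\label{Th:main}
Let a logic $\Lc$ satisfy one of the following conditions:
\begin{enumerate}\itemsep=0pt
 \item $\ACT\subseteq\Lc\subseteq\ACTomega$;
 \item $\ACTwedge\subseteq\Lc\subseteq\ACTomega^\wedge$;
 \item $\ACTvee\subseteq\Lc\subseteq\ACTomega^\vee$;
 \item $\ACT\subseteq\Lc\subseteq\ACTomega\mathbf{D}$.
\end{enumerate}
Then $\Lc$ is undecidable. If $\Lc$ is r.e., then it is $\Sigma_1^0$-complete.
\end{theorem}

The original proof follows Buszkowski's route. It passes from a Turing machine
to a context-free grammar of invalid computation histories, puts this grammar
in Greibach normal form, and translates it into the Lambek calculus, where
correctness is checked by analysing cut-free derivations. Effective
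inseparability and Myhill's theorem then yield case~1. Cases~2 and~3 require a
further proof-theoretic result on double negation, and case~4 uses a relational
completeness theorem of Andr\'eka and Mikul\'as.

This article gives a direct proof of all four cases. Apart from the basic
notions of computability theory, it takes only one fact from the literature:
counter machines compute all partial computable functions.

\subsection{Calculi and Relational Models}\label{Ss:calculi}

The calculus for $\ACT$ is the multiplicative-additive Lambek calculus $\MALC$
with cut and with rules expressing the definition of ${}^*$; see~\cite{Kuz}.
Deleting the rules for $\vee$ gives $\ACTwedge$, and deleting those for
$\wedge$ gives $\ACTvee$. We write the sequent $\alpha\vdash\beta$ as
$\alpha\preceq\beta$. Each of these calculi derives the laws of
Definition~\ref{Df:AL} for the connectives it has, so we can reason
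algebraically. Products are written by juxtaposition and bind more tightly
than divisions.

By residuation, the product is monotone, distributes over joins, and satisfies
$\alpha(\alpha\BS\beta)\preceq\beta$, $\alpha\Z\preceq\Z$, and
$\Z\alpha\preceq\Z$. The only property of the star used in our derivations is
the usual induction rule:
\begin{equation}\label{Eq:ind}
 \text{if } \alpha\beta\preceq\beta, \text{ then } \alpha^*\beta\preceq\beta.
\end{equation}
Indeed, $\One\preceq\beta\SL\beta$, and
$\alpha(\beta\SL\beta)\beta\preceq\alpha\beta\preceq\beta$ gives
$\alpha(\beta\SL\beta)\preceq\beta\SL\beta$. Hence
$\alpha^*\preceq\beta\SL\beta$.

The binary relations on a set $U$ form a distributive *-continuous action
lattice. Here $\preceq$ is inclusion, $\Z$ is $\varnothing$, the product is
composition, the star is reflexive-transitive closure, and
\begin{equation}\label{Eq:res}
 (c,d)\in\alpha\BS\beta \iff
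 \text{for all $x\in U$, if $(x,c)\in\alpha$, then $(x,d)\in\beta$.}
\end{equation}
Let $\REL$ be the set of sequents true under all interpretations in such
lattices. Every logic in Theorem~\ref{Th:main} is contained in $\REL$.

\subsection{The Idea and Its Sources}

The closest earlier argument is Kuznetsov's proof for \emph{commutative} action
logic~\cite{KuzComm}, which adapts the encoding of counter machines by Lincoln,
Mitchell, Scedrov, and Shankar~\cite{LMSS}. There a configuration is a
\emph{product} of variables, and commutativity brings an instruction to the
counter it has to change. Without commutativity, an instruction multiplied on
the right meets only the end of the product.

We encode a configuration as a \emph{meet} instead. Since
\[
 (\alpha_1\wedge\alpha_2)(\beta_1\wedge\beta_2)\preceq
 \alpha_1\beta_1\wedge\alpha_2\beta_2,
\]
an instruction now reaches the ends of all the counters at once. An instruction
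which is not applicable turns one of the conjuncts into $\Z$. Moreover, under
the obvious relational interpretation, the code of an instruction contains its
transition relation, so no derivations have to be analysed.

The other ingredients have precedents. Kanazawa~\cite{Kanazawa} used meet to
run several Lambek grammars on one word. Buszkowski~\cite{BuszRel} obtained
lower bounds from relational models. Proving undecidability for a whole
interval of logics by inseparability is the strategy of~\cite{KuzLICS,Kuz}.
Like Azevedo de Amorim, Zhang, and Gaboardi~\cite{AZG}, who treat Kleene
algebra with commutativity conditions, we separate two kinds of halting runs
rather than halting from cycling. The diagonal argument of
Section~\ref{S:sigma} merges the classical proofs of effective inseparability
and of Myhill's theorem (see~\cite{Rogers}). Joins are avoided by nesting
stars, as in~\cite{KuzRSL}, and meets are avoided by the pseudo-negation
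of~\cite{Busz,Kuz}.

\section{Undecidability of $\ACT$}\label{S:undec}

In this section and the next one we prove the following statement, which
contains case~1 of Theorem~\ref{Th:main}.

\begin{theorem}\label{Th:wedge}
Every logic $\Lc$ with $\ACTwedge\subseteq\Lc\subseteq\REL$ is undecidable,
and $\Sigma_1^0$-complete if it is r.e.
\end{theorem}

\subsection{Counter Machines}

A \emph{counter machine} has a finite set $Q$ of states, counters
$1,\dots,k$, and finitely many \emph{transitions}
$t=\langle p,j,\mathit{op},q\rangle$, where $p,q\in Q$, $1\le j\le k$, and
$\mathit{op}\in\{\inc,\dec,\zero\}$. A \emph{configuration}
$c=\langle r;c_1,\dots,c_k\rangle$ consists of a state and $k$ natural numbers.
The transition $t$ \emph{applies} to $c$ if $r=p$ and, in addition, $c_j>0$
when $\mathit{op}=\dec$, and $c_j=0$ when $\mathit{op}=\zero$. In that case the
configuration $t(c)$ is obtained from $c$ by changing the state to $q$ and
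replacing $c_j$ by $c_j+1$, $c_j-1$, or $c_j$, for $\inc$, $\dec$, or $\zero$
respectively.

If $t$ does not apply to $c$, we put $t(c)=\fail$, where $\fail$ is an extra
symbol denoting failure. We also put $t(\fail)=\fail$. A configuration is
\emph{reachable} from a configuration $s$ if it is obtained from $s$ by zero or
more applicable transitions. The machine is \emph{deterministic} if at most one
transition applies to each configuration.

\subsection{Encoding: from Machines to Sequents}

Fix a machine with transitions $t_1,\dots,t_\ell$, one of which is
distinguished and denoted by $h$. Our variables are the states and, for each
counter $i$, three letters $z_i,a_i,e_i$. The value $n$ of counter $i$ is
represented by the word $z_ia_i^ne_i$.

With each configuration, with $\fail$, and with each transition we associate a
finite set of formulae. For $c=\langle r;c_1,\dots,c_k\rangle$ let
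\[
 \Xi_c=\{\,r,\ z_1a_1^{c_1}e_1,\ \dots,\ z_ka_k^{c_k}e_k\,\},
 \qquad\text{and let}\qquad \Xi_\fail=\{\Z\}.
\]
For $t=\langle p,j,\mathit{op},q\rangle$, the set $\Xi_t$ consists of the
\emph{updates} and \emph{guards} listed below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & update & guards\\ \hline
 the state & $p\BS q$ & $r\BS\Z$ for all $r\in Q$, $r\ne p$\\
 each counter $i\ne j$ & $e_i\BS e_i$ & none\\
 counter $j$, if $\mathit{op}=\inc$ & $e_j\BS a_je_j$ & none\\
 counter $j$, if $\mathit{op}=\dec$ & $a_je_j\BS e_j$ & $z_je_j\BS\Z$\\
 counter $j$, if $\mathit{op}=\zero$ & $e_j\BS e_j$ & $a_je_j\BS\Z$
\end{tabular}
\end{center}
In all three cases, the \emph{code} of $x$ is $[x]=\bigwedge\Xi_x$. In
particular, $[\fail]=\Z$.

\begin{lemma}\label{Lm:step}
Let $c$ be a configuration or $\fail$, and let $t$ be a transition. For every
$\gamma\in\Xi_{t(c)}$ there are $\alpha\in\Xi_c$ and $\beta\in\Xi_t$ such that
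$\alpha\beta\preceq\gamma$. Consequently, $\ACTwedge$ derives
\[
 [c]\,[t]\preceq[t(c)].
\]
\end{lemma}

\begin{proof}
Let $t=\langle p,j,\mathit{op},q\rangle$. We use the law
$wu(u\BS v)\preceq wv$, where $w$ may be empty.

Suppose that $t$ applies to $c$. For the state we have $p(p\BS q)\preceq q$.
For a counter $i$, let $u\BS v$ be its update. The word $z_ia_i^{c_i}e_i$ ends
in $u$ (for $\dec$, because $c_j>0$), and replacing this suffix by $v$ gives
the word of counter $i$ in $\Xi_{t(c)}$.

Suppose that $c$ is a configuration to which $t$ does not apply, so that
$\gamma=\Z$. Either the state of $c$ is some $r\neq p$; or $\mathit{op}=\dec$
and the word of counter $j$ is $z_je_j$; or $\mathit{op}=\zero$ and that word
ends in $a_je_j$. In each case $\Xi_c$ contains a word $wu$ and $\Xi_t$
contains the guard $u\BS\Z$, and $wu(u\BS\Z)\preceq w\Z\preceq\Z$.

If $c=\fail$, then $\Z\beta\preceq\Z$ for any $\beta\in\Xi_t$.

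Finally, $[c][t]\preceq\alpha\beta\preceq\gamma$ for every
$\gamma\in\Xi_{t(c)}$, whence $[c][t]\preceq[t(c)]$.
\end{proof}

Put $E=[t_1]^*\cdots[t_\ell]^*$; thus $E^*$ is a way of writing
$([t_1]\vee\dots\vee[t_\ell])^*$ without joins. For a configuration $s$,
consider the sequent
\[
 \sigma(s)\colon\qquad [s]\,E^*\,[h]\preceq[\fail].
\]
Informally, it says that a run starting from $s$ can never execute $h$.

\subsection{The Derivation}

\begin{lemma}\label{Lm:derive}
If only finitely many configurations are reachable from $s$, and $h$ applies to
none of them, then $\sigma(s)$ is derivable in $\ACTwedge$.
\end{lemma}

\begin{proof}
Let $R$ consist of $\fail$ and the configurations reachable from $s$. This
finite set is closed under all transitions, and $h(c)=\fail$ for all $c\in R$.
Let $J=\bigwedge_{c\in R}([c]\BS[\fail])$. Then for every formula $\alpha$,
\begin{equation}\label{Eq:J}
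 \alpha\preceq J \iff [c]\,\alpha\preceq[\fail] \text{ for all } c\in R.
\end{equation}
In particular, $[c]J\preceq[\fail]$ for all $c\in R$. By Lemma~\ref{Lm:step},
for each $c\in R$ and each transition $t$,
\[
 [c][h]\preceq[\fail] \qquad\text{and}\qquad
 [c][t]J\preceq[t(c)]J\preceq[\fail].
\]
So $[h]\preceq J$ and $[t]J\preceq J$, by~\eqref{Eq:J}. Rule~\eqref{Eq:ind}
gives $[t]^*J\preceq J$ for every $t$. Hence $EJ\preceq J$ and,
by~\eqref{Eq:ind} again, $E^*J\preceq J$. Therefore
\[
 [s]E^*[h]\preceq[s]E^*J\preceq[s]J\preceq[\fail]. \qedhere
\]
\end{proof}

\subsection{The Countermodel}

\begin{lemma}\label{Lm:refute}
If $h$ applies to some configuration reachable from $s$, then
$\sigma(s)\notin\REL$.
\end{lemma}

\begin{proof}
Let $U=Q\times\NN^k$ be the set of configurations. Interpret the variables as
the following relations on $U$, and identify formulae with their values:
\begin{align*}
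 r&=\{(c,d)\mid \text{$d$ has state $r$}\}, & z_i&=\{(c,d)\mid d_i=0\},\\
 a_i&=\{(c,d)\mid d_i=c_i+1\}, & e_i&=\{(c,d)\mid d_i=c_i\}.
\end{align*}
Then $a_ie_i=a_i$ and $z_ia_i^ne_i=\{(c,d)\mid d_i=n\}$. In particular,
$(s,s)\in[s]$. By~\eqref{Eq:res}, an update or a guard contains the pair
$(c,d)$ whenever the condition next to it holds:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll@{\qquad}|@{\qquad}ll}
 $p\BS q$ & $d$ has state $q$ & $r\BS\Z$ & $c$ does not have state $r$\\
 $e_i\BS e_i$ & $d_i=c_i$ & $z_je_j\BS\Z$ & $c_j>0$\\
 $e_j\BS a_je_j$ & $d_j=c_j+1$ & $a_je_j\BS\Z$ & $c_j=0$\\
 $a_je_j\BS e_j$ & $d_j=c_j-1$ & &
\end{tabular}
\end{center}
If $t$ applies to $c$ and $d=t(c)$, these conditions hold for all members of
$\Xi_t$. Thus $(c,t(c))\in[t]\subseteq E$.

Now let $c$ be reachable from $s$, and let $h$ apply to $c$. Then
$(s,s)\in[s]$, $(s,c)\in E^*$, and $(c,h(c))\in[h]$. So $[s]E^*[h]$ is
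non-empty, whereas $[\fail]=\varnothing$.
\end{proof}

\section{$\Sigma_1^0$-completeness by Diagonalization}\label{S:sigma}

We use the universality of counter machines in the following form.

\begin{prop}[\cite{Minsky,SS}]\label{P:universal}
For every partial computable function $f\colon\NN^2\to\NN$ there is a
deterministic counter machine with states $q_0$ and $q_F$, where no transition
leaves $q_F$, with the following property. Whenever $f(m,n)$ is defined, the
run from $\langle q_0;m,n,0,\dots,0\rangle$ reaches the state $q_F$ with
$f(m,n)$ in the first counter.
\end{prop}

Let $f_0,f_1,\dots$ be a standard enumeration of the partial computable
functions of two arguments. Take a machine for the function
$(m,n)\mapsto f_m(m,n)$, and add to it a new state $q'$ and the distinguished
transition $h=\langle q_F,1,\dec,q'\rangle$. For this machine let
\[
 \sigma_{m,n}=\sigma(\langle q_0;m,n,0,\dots,0\rangle).
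\]
This sequent is computable from $m$ and $n$. If $f_m(m,n)=0$, the run stops in
$q_F$ and $h$ never applies. If $f_m(m,n)=1$, then $h$ applies when $q_F$ is
reached. Hence, for $\ACTwedge\subseteq\Lc\subseteq\REL$,
Lemmata~\ref{Lm:derive} and~\ref{Lm:refute} give
\begin{equation}\label{Eq:sep}
 f_m(m,n)=0 \ \Longrightarrow\ \sigma_{m,n}\in\Lc,
 \qquad
 f_m(m,n)=1 \ \Longrightarrow\ \sigma_{m,n}\notin\Lc.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:wedge}]
Suppose that $\Lc$ is r.e., and let $A\subseteq\NN$ be any r.e.\ set. Define a
partial computable function $g$ as follows. On input $(m,n)$, alternate the
steps of the enumerations of $A$ and $\Lc$ until $n$ appears in $A$ or
$\sigma_{m,n}$ appears in $\Lc$. Return $0$ in the first case and $1$ in the
second. Fix $m$ such that $g=f_m$. We claim that for all $n$,
\[
 n\in A \iff \sigma_{m,n}\in\Lc.
\]
The value $g(m,n)=1$ is impossible: it would imply $\sigma_{m,n}\in\Lc$ by the
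definition of $g$, and $\sigma_{m,n}\notin\Lc$ by~\eqref{Eq:sep}. If either
side of the equivalence holds, then $g(m,n)$ is defined, and so equals $0$.
Then both sides hold, the left one by the definition of $g$ and the right one
by~\eqref{Eq:sep}.

Thus every r.e.\ set is many-one reducible to $\Lc$, that is, $\Lc$ is
$\Sigma_1^0$-complete and, in particular, undecidable. If $\Lc$ is not r.e.,
it is undecidable as well.
\end{proof}

\section{Fragments and Distributivity}

In cases~1, 2, and~4 of Theorem~\ref{Th:main} we have
$\ACTwedge\subseteq\Lc\subseteq\REL$, so these cases are already proved. The
remaining one follows from the next theorem.

\begin{theorem}\label{Th:vee}
Every logic $\Lc$ with $\ACTvee\subseteq\Lc\subseteq\REL$ is undecidable, and
$\Sigma_1^0$-complete if it is r.e.
\end{theorem}

Let $b$ be a new variable. For a finite non-empty set $X$ of formulae, we
imitate its meet by the de Morgan formula
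\[
 \pmeet X=\Bigl(\,\bigvee_{\alpha\in X}(\alpha\BS b)\Bigr)\BS b.
\]

\begin{lemma}\label{Lm:pmeet}
Suppose that for every $\gamma\in Z$ there are $\alpha\in X$ and $\beta\in Y$
with $\alpha\beta\preceq\gamma$ in $\ACTvee$. Then $\ACTvee$ derives
$(\pmeet X)(\pmeet Y)\preceq\pmeet Z$.
\end{lemma}

\begin{proof}
If $\alpha\in X$ and $\alpha\delta\preceq b$, then $\delta\preceq\alpha\BS b$,
and so $\delta(\pmeet X)\preceq b$. The same holds for $Y$. Given
$\gamma\in Z$, choose $\alpha$ and $\beta$ as in the hypothesis and apply this
observation twice, obtaining successively
\[
 \alpha\beta(\gamma\BS b)\preceq b,\qquad
 \beta(\gamma\BS b)(\pmeet X)\preceq b,\qquad
 (\gamma\BS b)(\pmeet X)(\pmeet Y)\preceq b.
\]
Now take the join over $\gamma\in Z$ and apply residuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:vee}]
Redefine all codes, including $[\fail]$, by $[x]=\pmeet\Xi_x$. Then $\sigma(s)$
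contains no meets.

The first assertion of Lemma~\ref{Lm:step} uses no lattice connectives, and by
Lemma~\ref{Lm:pmeet} it yields $[c][t]\preceq[t(c)]$ in $\ACTvee$. The proof of
Lemma~\ref{Lm:derive} uses only this inequality, rule~\eqref{Eq:ind}, and a
formula $J$ with property~\eqref{Eq:J}. We now take
$J=\bigl(\bigvee_{c\in R}[c]\bigr)\BS[\fail]$.

In the proof of Lemma~\ref{Lm:refute}, interpret $b$ as $\{(c,d)\mid c\ne d\}$.
By~\eqref{Eq:res}, $(c,d)\in\alpha\BS b$ if and only if $(d,c)\notin\alpha$.
Hence the value of $\pmeet X$ is the intersection of the values of the members
of $X$, and all codes have the same values as before.

Thus~\eqref{Eq:sep} holds for $\ACTvee\subseteq\Lc\subseteq\REL$, and the
diagonal argument of Section~\ref{S:sigma} applies unchanged.
\end{proof}

This completes the proof of Theorem~\ref{Th:main}.

\subsection*{Remarks and Future Work}

\begin{enumerate}
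\item The constant $\Z$ is only a convenience. Replace it throughout the
encoding by $o=(z_1^*a_1^*\cdots z_k^*a_k^*)^*\,y$, where $y$ is a new
variable, and add $o\BS o$ to each $\Xi_t$. Lemma~\ref{Lm:step} remains true,
since $z_io\preceq o$, $a_io\preceq o$, and $o(o\BS o)\preceq o$. In the
countermodel, put $y=\varnothing$.

\item With both lattice connectives, induction is not needed. Take
$E=\bigvee_t[t]$, which does not affect Lemma~\ref{Lm:refute}. The unfolding law
$E^*\preceq\One\vee EE^*$ and Lemma~\ref{Lm:step} give
\[
 [c]E^*[h]\preceq[h(c)]\vee\bigvee_t\,[t(c)]E^*[h].
\]
Going backwards along a terminating deterministic run which never executes $h$,
we get $[c]E^*[h]\preceq\Z$ for each of its configurations $c$. So in
Theorem~\ref{Th:wedge} one can replace $\ACTwedge$ by $\MALC$ with cut and the
axiom $\alpha^*\preceq\One\vee\alpha\alpha^*$. This parallels the result
of~\cite{AZG} for Kleene algebra with commutativity conditions.

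\item Our encoding needs at least one lattice connective. It does not settle the
question, raised in~\cite{Kuz}, of whether $\ACT$ is decidable when both are
removed; see~\cite{KuzLong} for a partial result.
\end{enumerate}

\end{document}
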